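\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\MdN{\mathcal{M}_d^N}
\def\Sfr{\mathfrak{S}}
\def\Nfr{\mathfrak{N}}
\def\cfr{\mathfrak{c}}
\def\slfr{\mathfrak{sl}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PGL{\mathrm{PGL}}
\def\Mat{\mathrm{Mat}}
\def\Hom{\mathrm{Hom}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
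\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Rationality for moduli spaces of endomorphisms]{Rationality for moduli spaces of endomorphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\MdN$ be the moduli space of endomorphisms of $\PP^N$ of degree $d\geq 2$. Levy proved that $\Mcal_d^1$ is rational and predicted the same for $N\geq 2$. We prove that $\MdN$ is rational over $\QQ$ for every $d$ when $2\leq N\leq 6$, and for every $N$ when $d=2$. More generally, it is rational whenever the part of $N+1$ supported on the primes dividing $d-1$ is a divisor of $420$. The quadratic case answers a question of Popov on generic commutative algebras. We also show that for $d\equiv 1\pmod{N+1}$ the function field of $\MdN$ is purely transcendental over the center of the generic division algebra of degree $N+1$. Rationality in all degrees therefore cannot be extended to any $N$ with $N+1\nmid 420$ without settling a new case of the stable form of Procesi's problem.
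\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{Introduction}

Fix a field $k$ of characteristic $0$, for instance $k=\QQ$, and integers $N\geq1$ and $d\geq 2$. Put $n=N+1$ and $V=k^n$. An endomorphism of $\PP^N$ of degree $d$ is given by forms of degree $d$ without a common zero,
\[
\phi=[F_0:F_1:\cdots:F_N].
\]
We regard $F=(F_0,\dots,F_N)$ as an element of the space $W=V\otimes\Sym^dV^*$ of homogeneous maps $V\to V$. The endomorphisms then form an affine open subset $\Hom_d^N$ of $\PP(W)$, on which $\PGL_n$ acts by conjugation.

\begin{dfn}
The moduli space of endomorphisms of $\PP^N$ of degree $d$ is $\MdN=\Hom_d^N/\PGL_n$.
\end{dfn}

This is a geometric quotient, by Silverman \cite{silverman} for $N=1$ and by Petsche, Szpiro and Tepper \cite{pst} and Levy \cite{levy} in general. It is unirational by construction. Our subject is whether it is rational, that is, whether a general conjugacy class is described by free parameters.

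For $N=1$ the answer is known. Milnor and Silverman showed that $\Mcal_2^1\cong\AA^2$ (see \cite{silverman}), and Levy \cite{levy} proved that every $\Mcal_d^1$ is rational by fibering it over the space of configurations of fixed points. In the introduction to \cite{levy} he explains why this method does not extend to higher dimension, and states that he nevertheless expects $\MdN$ to be rational. The survey \cite[\S10]{trends} asks whether all, some, or none of the spaces $\MdN$ with $N\geq 2$ are rational. The closest result that we know is due to Popov \cite{popov}. For $d=2$ the space $W$ parametrizes commutative, not necessarily associative, algebra structures on $V$. Working over an algebraically closed field, Popov proves that its field of $\GL_n$-invariants is stably rational, and he leaves its rationality open. We are not aware of an earlier proof of rationality for any pair $(N,d)$ with $N\geq 2$.

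A second quotient will play a part.

\begin{dfn}
We write $Z_n$ for the quotient of $\Mat_n\oplus\Mat_n$ by simultaneous conjugation.
\end{dfn}

The function field of $Z_n$ is the center of the generic division algebra of degree $n$, and Procesi's problem asks whether $Z_n$ is rational. It is rational for $n=2$ by Procesi \cite{procesi}, for $n=3,4$ by Formanek \cite{formanek3,formanek4}, and for $n=5$ by a recent preprint of Belmans \cite{belmans}. Bessenrodt and Le Bruyn \cite{blb} proved stable rationality for $n=5,7$. With the work of Katsylo \cite{katsylo} and Schofield \cite{schofield}, this gives stable rationality for all divisors $n$ of $420$. No other case is known; see \cite[\S4.2]{bpt}.

Our results depend on $N$ and $d$ through two integers.

\begin{dfn}
The {\it type} of $(N,d)$ is the pair $(m,e)$, where $m$ is the largest divisor of $N+1$ all of whose prime factors divide $d-1$, and $e=\gcd(N+1,d-1)$.
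\end{dfn}

The main result is Theorem~\ref{main}.

\begin{thm*}
Let $N\geq 2$ and $d\geq 2$. Suppose that $m$ divides $420$, or that $m$ divides $840$ and $d\equiv 3\pmod 4$. Then $\MdN$ is rational over $k$. In particular, $\MdN$ is rational
\begin{enumerate}
\item for every $d$, if $N\leq 6$ or, more generally, if $N+1$ divides $420$;
\item for every $N$, if $d=2$;
\item whenever $N+1$ and $d-1$ are coprime;
\item for $d=3$, if $N+1$ is not divisible by $16$.
\end{enumerate}
\end{thm*}

We do not decide the remaining pairs. The lowest dimension in which they occur is $N=7$, with $d\equiv1\pmod 4$. Theorem~\ref{remaining} describes what they involve.

\begin{thm*}
Consider pairs $(N,d)$ with $N\geq2$ and $d\geq 2$.
\begin{enumerate}
\item The stable birational class of $\MdN$ depends only on the type.
\item If one space of a given type is stably rational, then all but finitely many spaces of that type are rational.
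\item If $d\equiv 1\pmod{N+1}$, then $\MdN$ is birational to the product of $Z_{N+1}$ and an affine space.
\end{enumerate}
\end{thm*}

By (3), rationality of $\MdN$ for all $d$ forces $Z_{N+1}$ to be stably rational. The first theorem thus confirms Levy's expectation in every dimension in which this necessary condition is known to hold.

The method comes from the paper of Miasnikov, Stout and Williams \cite{msw} on the automorphism loci and Picard group of $\Mcal_d^1$. They use West's decomposition \cite{west} of a rational map into its divergence and its fixed point form, together with the action of $\GG_m$ that rescales one part against the other and commutes with conjugation. They also descend line bundles from the locus where conjugation is free. There the action of the center of $\SL_2$ makes the answer depend on the parity of $d$. We combine these two ideas in higher dimension, where the parity of $d$ is replaced by $e$. The proof has three steps.

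\begin{enumerate}
\item In Section~\ref{Decomposition} we view the $\GG_m$-action as scalar multiplication in a vector bundle over the space of divergences. For $d\geq3$ this bundle has the adjoint representation as a summand. Descending the complement splits off a large affine space from $\MdN$. For $d=2$ the divergence leads directly to a normal form.
\item In Section~\ref{Comparison} we show that, given a large enough affine factor, the other factor can be exchanged for a product of quotients attached to the prime powers in $m$.
\item In Section~\ref{Models} we bound the number of variables needed to make these quotients rational. In Section~\ref{Rationality} we check that the first step supplies that many.
\end{enumerate}

Stable rationality of $Z_7$ alone would leave finitely many unspecified exceptions among the spaces $\Mcal_d^6$. For this reason the third step includes a quantitative version of the theorem of Bessenrodt and Le Bruyn.


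\section{Decomposition of the space of maps}\label{Decomposition}

In this section we split off the divergence of a map and determine what this does to the quotient.

Varieties are geometrically irreducible and quasi-projective. We write $X\sim Y$ if $X$ and $Y$ are birational over the ground field. If a linear algebraic group $H$ acts on $X$, then $X/H$ denotes any variety with function field $k(X)^H$. The action is {\it generically free} if a general geometric point has trivial stabilizer. In that case a dense open subset of $X$ is an $H$-torsor over its quotient, and equivariant vector bundles descend along the torsor. This gives the no-name lemma; see for instance \cite{cts}.

\begin{lem}\label{noname}
Let $H$ act generically freely on $X$, and let $E\to X$ be an $H$-equivariant vector bundle of rank $r$. Then $E/H\sim X/H\times\AA^r$.
\end{lem}

Put $G=\PGL_n$ and $R_{d-1}=\Sym^{d-1}V^*$. The group $\GL_n$ acts on $W$ by $(gF)(x)=gF(g^{-1}x)$. A scalar $\lambda$ acts on both $W$ and $R_{d-1}$ by $\lambda^{1-d}$. In particular
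\[
\MdN\sim\PP(W)/G\sim W/\GL_n .
\]
The divergence $\dv F=\sum_i\partial F_i/\partial x_i$ is the trace of the Jacobian matrix, so it is a $\GL_n$-equivariant map $W\to R_{d-1}$. Let $W_0$ be its kernel. The following splitting is classical. For $n=2$ it is the decomposition used in \cite{west,msw}.

\begin{lem}\label{split}
There is a decomposition $W=R_{d-1}\cdot x\oplus W_0$ of $\GL_n$-modules, and
\[
w(n,d):=\dim W_0=(n+d)\binom{n+d-2}{d}.
\]
\end{lem}

\begin{proof}
For $h\in R_{d-1}$, Euler's identity gives $\dv(h\cdot x)=(n+d-1)h$. This proves the decomposition. Hence $\dim W_0=n\binom{n+d-1}{d}-\binom{n+d-2}{d-1}$, which equals the stated number.
\end{proof}

\subsection{Quadratic maps}
Let $d=2$. Write points of $V$ as $(x_0,u)$ with $u\in k^N$, and let $e_1,\dots,e_N$ be the standard basis of $k^N$. A {\it companion matrix} is a matrix $B$ with $Be_i=e_{i+1}$ for $i<N$.

\begin{prop}\label{quadratic}
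A general $F\in W$ is carried by a unique element of $\GL_n$ to a map of the form
\begin{equation}\label{normalform}
(x_0,u)\mapsto\Big(\tfrac12(1-\tr B)\,x_0^2+q(u),\ \ x_0^2e_1+x_0Bu+\Psi(u)\Big).
\end{equation}
Here $B$ is a companion matrix, $q$ is a nondegenerate quadratic form, and $\Psi:k^N\to k^N$ is a quadratic map with $\dv\Psi=0$. The space $\Mcal_2^N$ is birational to the variety of such triples $(B,q,\Psi)$, and so it is rational.
\end{prop}

\begin{proof}
We attach a basis of $V$ to $F$. Let $\ell=\dv F$ and $U=\ker\ell$, and consider the quadratic form $Q=\ell\circ F$. Assume that $\ell\neq0$ and that $Q|_U$ is nondegenerate. Then there is a unique vector $v_0$ that is $Q$-orthogonal to $U$ and has $\ell(v_0)=1$. For $u\in U$ we can expand
\[
F(x_0v_0+u)=\big(cx_0^2+q(u)\big)v_0+x_0^2v+x_0Bu+\Psi(u),
\]
where $v\in U$, the map $B:U\to U$ is linear, and $\Psi:U\to U$ is quadratic. The equation $\dv F=\ell=x_0$ says that $2c+\tr B=1$ and $\dv\Psi=0$. Assume also that $v$ is a cyclic vector for $B$.

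These assumptions define an invariant open set $W^\circ\subset W$. On it,
\[
F\mapsto(v_0,v,Bv,\dots,B^{N-1}v)
\]
is an equivariant morphism to the variety of bases of $V$. Its fiber $\Sigma$ over the standard basis consists exactly of the maps \eqref{normalform}. In particular $W^\circ$ is not empty, and $W^\circ\cong\GL_n\times\Sigma$. Finally, $\Sigma$ is open in an affine space.
\end{proof}

\begin{rem}
The proof only requires that $2$ be invertible in $k$. It therefore answers the question raised in \cite[\S1]{popov} in all the characteristics considered there.
\end{rem}

\begin{ex}
A general quadratic endomorphism of $\PP^2$ is conjugate to exactly one map
\[
\Big[\tfrac12(1-b)x^2+q(y,z)\ :\ x^2+axz+\frac{\partial h}{\partial z}\ :\ xy+bxz-\frac{\partial h}{\partial y}\Big],
\]
where $q$ and $h$ are binary forms in $y,z$ of degrees $2$ and $3$. Their seven coefficients, together with $a$ and $b$, are birational coordinates on $\Mcal_2^2$.
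\end{ex}

\subsection{Maps of degree at least three}
Projection from $W_0$ identifies $\PP(W)-\PP(W_0)$ with the total space of the vector bundle
\[
\Ecal=\Hom(\Ocal(-1),W_0)\quad\text{over }\PP(R_{d-1}).
\]
For $n=2$, the orbits of scalar multiplication in $\Ecal$ are the $\GG_m$-orbits of \cite[\S3]{msw}. Scalar matrices act on $R_{d-1}$ and $W_0$ by the same character, so $\Ecal$ is a $G$-equivariant bundle. The action on its base need not be generically free, so we enlarge the base to
\[
X_{n,d}=\PP(R_{d-1})\times\slfr_n .
\]

\begin{lem}\label{free}
The action of $G$ on $X_{n,d}$ is generically free.
\end{lem}

\begin{proof}
A general element of $\slfr_n$ is conjugate to a diagonal matrix whose stabilizer is the diagonal torus. This torus acts freely on the set of those $[h]\in\PP(R_{d-1})$ in which all the monomials $x_0^{d-2}x_i$, $0\leq i\leq N$, occur.
\end{proof}

\begin{prop}\label{affinefactor}
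If $d\geq 3$, then $\MdN\sim X_{n,d}/G\times\AA^{w(n,d)-n^2+1}$.
\end{prop}

\begin{proof}
Let $\pi_0:W\to W_0$ be the projection given by Lemma~\ref{split}. Define an equivariant map of bundles $\iota:\slfr_n\otimes\Ocal\to\Ecal$ by sending $B$, in the fiber over $[h]$, to the linear map $h\mapsto\pi_0(h\cdot Bx)$. If $\pi_0(h\cdot Bx)=0$, then $Bx$ is proportional to $x$ for general $x$. Hence $B$ is scalar, and so $B=0$. Thus $\iota$ is injective on every fiber.

Since $d-1\geq2$, the smooth hypersurfaces form an invariant affine open set $\Omega\subset\PP(R_{d-1})$, the complement of the discriminant. Over $\Omega$ the map $\iota$ has a left inverse. Applying the Reynolds operator of the reductive group $G$ gives an equivariant left inverse. Therefore
\[
\Ecal|_\Omega\cong(\slfr_n\otimes\Ocal_\Omega)\oplus\Ecal'
\]
for an equivariant bundle $\Ecal'$ of rank $w(n,d)-n^2+1$. The total space of $\Ecal|_\Omega$ is then that of the pullback of $\Ecal'$ to $\Omega\times\slfr_n$. We conclude by Lemmas~\ref{noname} and~\ref{free}.
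\end{proof}


\section{Comparison of quotients}\label{Comparison}

In this section we compare $X_{n,d}/G$ with other quotients, keeping count of the variables used. For the facts about central simple algebras we refer to \cite{gs}.

Let $K$ be a field containing $k$. The $G$-torsors $T$ over $K$ correspond to central simple $K$-algebras $A$ of degree $n$. The {\it twist} of a $G$-variety $X$ is the $K$-variety ${}^AX=(T\times X)/G$. Twisting respects products and equivariant birational maps, and it takes equivariant vector bundles to vector bundles. If $X$ is generically free, the generic fiber of $X\dashrightarrow X/G$ is a torsor over $k(X)^G$. We denote its algebra by $A_X$.

\begin{dfn}\label{defmodel}
Let $e$ divide $n$. An {\it $(n,e)$-model} is a smooth, generically free $\PGL_n$-variety $X$ with the following properties.
\begin{enumerate}
\item The exponent of $A_X$ divides $e$.
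\item For every $K\supset k$ and every central simple $K$-algebra $A$ of degree $n$ and exponent dividing $e$, the twist ${}^AX$ is rational over $K$.
\end{enumerate}
Let $\rho(n,e)$ be the least dimension of an $(n,e)$-model $X$ such that $X/G$ is rational over $k$. If there is no such model, put $\rho(n,e)=\infty$.
\end{dfn}

The product of a model and an affine space with trivial action is again a model.

\begin{lem}\label{linearmodels}
Let $R$ be a nonzero $\GL_n$-module on which a scalar $\lambda$ acts by $\lambda^r$, and put $e=\gcd(n,r)$.
\begin{enumerate}
\item If the exponent of $A$ divides $e$, then ${}^A\PP(R)$ is a projective space.
\item If a generically free $G$-variety $X$ has an equivariant map to $\PP(R)$, then the exponent of $A_X$ divides $e$.
\end{enumerate}
In particular, $X_{n,d}$ is an $(n,\gcd(n,d-1))$-model.
\end{lem}

\begin{proof}
The homomorphism $\GL_n\to\GL(R)$ is the $r$-th power map on scalars. Hence ${}^A\PP(R)$ is a Severi--Brauer variety whose Brauer class is $r[A]$, up to sign. As $n[A]=0$, this class vanishes exactly when $e[A]=0$. This proves (1). An equivariant map $X\to\PP(R)$ gives a rational point on ${}^{A_X}\PP(R)$, so that $r[A_X]=0$. This proves (2). The last claim follows from (1), (2) and Lemma~\ref{free}.
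\end{proof}

The next lemma is a version of the standard argument that applies the no-name lemma to both projections of a product. Compare \cite[Lemma 1]{popov}.

\begin{lem}\label{exchange}
If $X$ and $Y$ are $(n,e)$-models, then
\[
X/G\times\AA^{\dim Y}\sim Y/G\times\AA^{\dim X}.
\]
In particular, $X/G\times\AA^s$ is rational for all $s\geq\rho(n,e)$.
\end{lem}

\begin{proof}
The generic fiber of $(X\times Y)/G\dashrightarrow X/G$ is birational to ${}^{A_X}Y$. This is rational by condition (1) for $X$ and condition (2) for $Y$. So the left side is birational to $(X\times Y)/G$. By symmetry, so is the right side.
\end{proof}

For a prime $p$, let $n_p$ and $e_p$ be the largest powers of $p$ dividing $n$ and $e$. The reduction to prime powers goes back to \cite{katsylo,schofield} in the case of $Z_n$. We need it for every exponent, with control of the dimension.

\begin{prop}\label{primary}
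For each prime $p\mid e$, let $Y_p$ be an $(n_p,e_p)$-model. Then there is an $(n,e)$-model $X$ of dimension $n^2-1+\sum_{p\mid e}\dim Y_p$ such that $X/G$ is birational to the product of $\prod_{p\mid e}Y_p/\PGL_{n_p}$ and an affine space. Consequently
\[
\rho(n,e)\leq n^2-1+\sum_{p\mid e}\rho(n_p,e_p).
\]
\end{prop}

\begin{proof}
All products below run over $p\mid e$, and they may be empty. Let $m=\prod n_p$. The isomorphism $\Mat_n\cong\big(\bigotimes\Mat_{n_p}\big)\otimes\Mat_{n/m}$ embeds $H=\prod\PGL_{n_p}$ in $G$. Put $Y=\prod Y_p$ and
\[
X=(G\times^HY)\times\AA^{\dim H}.
\]
This variety is generically free and has the stated dimension, and $X/G\sim Y/H\times\AA^{\dim H}$. The algebra $A_X$ is the tensor product of the $A_{Y_p}$ and a matrix algebra, so its exponent divides $e$.

Now let $A$ be a central simple $K$-algebra of degree $n$ and exponent dividing $e$. By primary decomposition, $A\cong\big(\bigotimes A_p\big)\otimes\Mat_{n/m}$, where $A_p$ has degree $n_p$ and exponent dividing $e_p$. Thus $A$ comes from an $H$-torsor. Twisting by that torsor gives
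\[
{}^A(G\times^HY)=G'\times^{H'}Y',
\]
where $G'=\PGL_1(A)$, $H'=\prod\PGL_1(A_p)$ and $Y'=\prod{}^{A_p}Y_p$. The groups $G'$ and $H'$ are open in products of projective spaces, so they are rational. The variety $Y'$ is rational by hypothesis.

Let $K'=K(G'/H')$. The generic fiber of $G'\to G'/H'$ is an $H'$-torsor over $K'$ that induces the trivial $G'$-torsor. It therefore corresponds to $K'$-algebras $B_p$ of degree $n_p$ with $\big(\bigotimes B_p\big)\otimes\Mat_{n/m}\cong A_{K'}$. Uniqueness of the primary decomposition gives $B_p\cong(A_p)_{K'}$, so the torsor is trivial. It follows that $G'\sim G'/H'\times H'$ and $G'\times^{H'}Y'\sim G'/H'\times Y'$. Hence ${}^AX\sim G'\times Y'$, which is rational.
\end{proof}


\section{Models with rational quotient}\label{Models}

In this section we bound $\rho(n,e)$ for the prime powers $n$ that occur in the main theorem.

\subsection{Degree at most four}

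\begin{prop}\label{small}
We have $\rho(2,2)\leq8$, $\rho(3,3)\leq18$, $\rho(4,4)\leq32$ and $\rho(4,2)\leq29$.
\end{prop}

\begin{proof}
The generically free representation $\Mat_n\oplus\Mat_n$ is an $(n,n)$-model of dimension $2n^2$. Its quotient $Z_n$ is rational over $k$ for $n\leq 4$ by \cite{procesi,formanek3,formanek4}.

For the last bound, let $X=\PP\big((\Lambda^2k^4)^{\oplus5}\big)$. The action on $\Lambda^2k^4$ identifies $\PGL_4$ with $\SO_6/\{\pm1\}$. Suppose that $g\in\SO_6$ multiplies five general vectors by the same scalar $\lambda$. Then $\lambda=\pm1$, and $\lambda g\in\SO_6$ fixes a nondegenerate hyperplane pointwise, so $g=\pm1$. Thus $X$ is generically free, and it is a $(4,2)$-model by Lemma~\ref{linearmodels}. By Witt's theorem, five general vectors are determined up to $\SO_6$ by their Gram matrix. Hence $X/G\sim\PP^{14}$.
\end{proof}

\subsection{Degree eight and exponent two}
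The fields that arise in exponent two are stably isomorphic to centers of generic algebras with involution. In degree eight, Saltman and Tignol \cite{st} proved that they are retract rational; see also Beneish \cite{beneish2}. We give a direct construction that yields a numerical bound.

Let $V=k^8$ and $G=\PGL_8$. Let $\Lambda\subset\PP(\Lambda^2V^*)$ be the open set of nondegenerate forms. Let $\Dcal$ be the homogeneous $G$-variety of pairs $([\omega],\{V^+,V^-\})$, where $[\omega]\in\Lambda$ and $V=V^+\oplus V^-$ is an unordered $\omega$-orthogonal decomposition into subspaces of dimension $4$. We use the fact that the characteristic polynomial of an operator that is self-adjoint for a symplectic form is the square of a polynomial that annihilates the operator \cite[Proposition 2.9]{kmrt}. We call the latter its Pfaffian polynomial.

The element $y$ in the next proof goes back to Rowen \cite{rowen}. The use of a cubic form to find it follows \cite{bgt}.

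\begin{lem}\label{cubic}
Let $A$ be a central simple $K$-algebra of degree $8$ and exponent at most $2$. Then ${}^A\Dcal\times\AA^{10}$ is rational over $K$.
\end{lem}

\begin{proof}
Let $J\to\Lambda$ be the bundle of self-adjoint operators of trace zero. Its fiber is the irreducible representation of $\Sp_8$ of dimension $27$. Let $C\subset J$ be defined by $\tr x^3=0$. On each fiber this cubic form is nonzero. It is also absolutely irreducible, because a linear factor would be $\Sp_8$-invariant.

The Pfaffian polynomial of $x\in C$ has the form $T^4+aT^2+b$. For general $x$ it has distinct roots $\pm\lambda,\pm\mu$, and $x$ determines the decomposition
\[
V=\ker(x^2-\lambda^2)\oplus\ker(x^2-\mu^2).
\]
This identifies $C$, birationally and equivariantly, with the bundle over $\Dcal$ whose fiber consists of pairs of self-adjoint operators of trace zero on $V^+$ and $V^-$. That bundle has rank $10$. It remains to prove that ${}^AC$ is rational.

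By Lemma~\ref{linearmodels}, the field $K'=K({}^A\Lambda)$ is rational over $K$. The generic point of ${}^A\Lambda$ is a symplectic involution of $A_{K'}$. Let $J'$ be its space of symmetric elements of reduced trace zero. The generic fiber of ${}^AC\to{}^A\Lambda$ is the hypersurface $\Trd x^3=0$ in $J'$.

By Merkurjev's theorem, $A_{K'}$ is Brauer equivalent to a product of quaternion algebras, so it is split by a tower of quadratic extensions. Over the top of the tower the cubic form has a nontrivial zero. A cubic form with a nontrivial zero over a quadratic extension has one over the base field, as one sees from the line through two conjugate zeros. So there is a nonzero $x\in J'$ with $\Trd x^3=0$, and $x^4+ax^2+b=0$ with $a=-\frac14\Trd x^2$ and $b\in K'$. Put $y=x^2+a/2$ if this is nonzero, and $y=x$ otherwise. In both cases $y$ is a nonzero element of $J'$ with $y^2\in K'$. Hence
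\[
\Trd\big((y+z)^3\big)=3\Trd(yz^2)+\Trd(z^3)\qquad(z\in J').
\]
The quadratic term is not identically zero. Indeed, over an algebraic closure, the elements $y$ for which it vanishes form a proper $\Sp_8$-submodule, which must be zero. Thus $y$ is a rational double point of an irreducible cubic hypersurface. Projection from $y$ shows that the hypersurface is rational over $K'$.
\end{proof}

Write $V=U_1^+\oplus U_2^+\oplus U_1^-\oplus U_2^-$, an orthogonal sum of four copies of the standard symplectic plane $(U,\omega_U)$. The subspaces $V^\pm=U_1^\pm\oplus U_2^\pm$ give a base point of $\Dcal$. Let $\Gamma\subset G$ be the image of the subgroup of $\Sp_8$ generated by the following:
\begin{itemize}
\item $\SL_2\times\SL_2$, where the $i$-th factor acts diagonally on $U_i^+\oplus U_i^-$;
\item for $i=1,2$, the element $\epsilon_i$ acting by $-1$ on $U_i^-$ and trivially on the other planes;
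\item the element $\sigma$ exchanging the indices $1$ and $2$;
\item the element $\tau$ exchanging the signs $+$ and $-$.
\end{itemize}
Its identity component is $\Gamma^0=(\SL_2\times\SL_2)/\{\pm1\}$. For $t=(t_1,t_2)$, let $z_t$ be the operator that maps $U_i^\pm$ to $U_i^\mp$ by the scalar $t_i$. These operators form a $\Gamma$-stable plane $\cfr$. On it $\epsilon_i$ changes the sign of $t_i$, the element $\sigma$ exchanges $t_1$ and $t_2$, and $\tau$ and $\Gamma^0$ act trivially.

\begin{lem}\label{cartan}
The $G$-variety $G\times^\Gamma\cfr$ is equivariantly birational to a vector bundle of rank $16$ over $\Dcal$.
\end{lem}

\begin{proof}
Consider the bundle over $\Dcal$ of self-adjoint operators $z$ that map $V^\pm$ into $V^\mp$. It has rank $16$. Its fiber at the base point contains $\cfr$, so it receives an equivariant map from $G\times^\Gamma\cfr$. As the characteristic is $0$, it suffices to show that a general geometric point has exactly one preimage.

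For general $z$, the Pfaffian polynomial of $z^2|_{V^+}$ has distinct nonzero roots $t_1^2,t_2^2$. The eigenspaces are orthogonal symplectic planes. The operator $z/t_i$ maps the $i$-th plane isometrically into $V^-$, and the two images are orthogonal. So $z$ is conjugate to $z_t$, and a preimage exists.

Suppose that $g\in G$ fixes the base point and conjugates this $z_t$ to $z_{t'}$. We must show that $g\in\Gamma$. Lift $g$ to $\Sp_8$. After multiplying by $\tau$ and $\sigma$ if necessary, $g$ preserves each plane $U_i^\pm$ and acts there by some $g_i^\pm\in\SL_2$. Then $t_i'g_i^+=t_ig_i^-$. Taking determinants gives $t_i'=\pm t_i$, so $g_i^-=\pm g_i^+$ and $g\in\Gamma$.
\end{proof}

Let $O^\pm=U_1^\pm\otimes U_2^\pm\subset\Sym^2V$. The sum $O^+\oplus O^-$ is a representation of $\Gamma$. Put
\[
E=(O^+\oplus O^-)^{\oplus2}\oplus\cfr,\qquad\dim E=18 .
\]

\begin{lem}\label{gamma}
The action of $\Gamma$ on $E$ is generically free, and $E/\Gamma$ is rational.
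\end{lem}

\begin{proof}
Identify $O^+$ and $O^-$ with $O=U\otimes U$. The symmetric form $\omega_U\otimes\omega_U$ on $O$ has determinant $1$, and $\Gamma^0=\SO(O)$. Write a point of $E$ as $(u_1^+,u_1^-,u_2^+,u_2^-,t)$. Let $\delta$ be the determinant of the four vectors, and write their Gram matrix in $2\times2$ blocks as
\[
B=\begin{pmatrix}B_1&B_0\\ B_0^{\mathsf T}&B_2\end{pmatrix}.
\]
The group $\Gamma^0$ acts freely where $\delta\neq0$, and $k(E)^{\Gamma^0}=k(B,\delta,t_1,t_2)$ with the single relation $\delta^2=\det B$.

The element $\sigma$ acts on $O$ by the flip, which is an isometry of determinant $-1$. So it fixes $B$ and negates $\delta$. The elements $\epsilon_i$ and $\tau$ fix $\delta$, and they conjugate each block of $B$ by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ respectively. The group $\Gamma/\Gamma^0$ is generated by the central element $\tau$ and the dihedral group $\langle\epsilon_1,\epsilon_2,\sigma\rangle$ of order $8$. The dihedral group acts faithfully on $t$, while $\tau$ fixes $t$ and moves $B$. Hence $\Gamma/\Gamma^0$ has order $16$ and acts faithfully on $k(E)^{\Gamma^0}$. This proves generic freeness.

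The normal subgroup $\langle\epsilon_1\epsilon_2,\sigma\rangle$ has order $4$. It fixes $B$ and the functions
\[
r=t_1^2+t_2^2,\qquad \xi=\delta\,\frac{t_1+t_2}{t_1-t_2},\qquad \eta=\delta\,\frac{t_1-t_2}{t_1+t_2}.
\]
The field $k(B,r,\xi,\eta)$ contains $(t_1\pm t_2)^2$, and adjoining $t_1\pm t_2$ gives all of $k(E)^{\Gamma^0}$. So it is the fixed field of this subgroup. Replace $B_2$ by $B_3=B_2-B_0^{\mathsf T}B_1^{-1}B_0$, which transforms like $B_1$. The fixed field is then the function field, over $K=k(B_0,B_1,r)$, of the quadric cone
\[
\xi\eta=\det B_1\cdot\det B_3
\]
in the five variables $\xi,\eta,B_3$.

The remaining Klein group $\langle\epsilon_2,\tau\rangle$ acts faithfully and linearly on $B_0,B_1,r$. This action is diagonalizable over $k$, so its fixed field $K_0\subset K$ is rational over $k$. Moreover $\epsilon_2$ exchanges $\xi$ and $\eta$, while $\tau$ fixes them. By Galois descent, $k(E)^\Gamma$ is the function field of the cone of a nondegenerate quadratic form in five variables over $K_0$. The point
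\[
\xi=\eta=\det B_1,\qquad B_3=B_1
\]
is compatible with the descent, so it is a nonzero $K_0$-point of this cone. The cone is therefore rational over $K_0$.
\end{proof}

\begin{prop}\label{eight}
We have $\rho(8,2)\leq75$.
\end{prop}

\begin{proof}
Let $X=G\times^\Gamma E$, which has dimension $63-6+18=75$. By Lemma~\ref{gamma} it is generically free with rational quotient. It maps equivariantly to $\Lambda$, so $A_X$ has exponent at most $2$ by Lemma~\ref{linearmodels}. It is also a vector bundle of rank $16$ over $G\times^\Gamma\cfr$. Lemma~\ref{cartan} therefore gives ${}^AX\sim{}^A\Dcal\times\AA^{32}$. By Lemma~\ref{cubic}, this is rational when $A$ has exponent at most $2$.
\end{proof}

\subsection{Degrees five and seven}
Let $p=5$ or $7$. We follow the lattice approach of Bessenrodt and Le Bruyn \cite{blb}, and we use induction from the normalizer of a Sylow subgroup as in Beneish \cite{beneish1}. Our task is to make all the permutation lattices explicit. For $p=5$ the preprint \cite{belmans} gives the better bound $\rho(5,5)\leq50$, which we will not need.

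Let $\Sfr$ be the symmetric group on the set $\FF_p$. Let $\Pi$ be the permutation lattice with basis $(u_i)_{i\in\FF_p}$, and let $I\subset\Pi$ be the sublattice of sum zero. Let $P$ be the permutation lattice on the ordered pairs $(i,j)$ with $i\neq j$. The map $(i,j)\mapsto u_i-u_j$ defines a lattice $L$ and dual exact sequences
\begin{equation}\label{sequences}
0\to L\to P\to I\to0,\qquad 0\to I^*\to P\to L^*\to0 .
\end{equation}
For an $\Sfr$-lattice $M$, let $k(M)$ be the fraction field of its group algebra, and put $M_\ell=M\otimes\ZZ_\ell$. We use three known facts.
\begin{enumerate}
\item[(a)] $k(Z_p)\cong k(\Pi^2\oplus L)^\Sfr$ \cite{procesi,formanek3}. To see this, diagonalize the first matrix. The two copies of $\Pi$ record the diagonal entries of the two matrices, and $L$ consists of the torus-invariant monomials in the other entries.
\item[(b)] If $0\to M\to M'\to Q\to0$ is exact, $M$ is faithful, and $Q$ is a permutation lattice, then $k(M')^\Sfr$ is rational over $k(M)^\Sfr$ \cite[\S1]{lenstra}.
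\item[(c)] Projective modules over the $\ZZ_\ell$-group ring of a finite group are isomorphic if they have the same character \cite[\S16.1]{serre}.
\end{enumerate}

Let $\Nfr=C\rtimes D\subset\Sfr$ be the affine group of $\FF_p$, with $C=\FF_p$ and $D=\FF_p^\times$. It is the normalizer of the Sylow subgroup $C$. Let $\chi:D\to\ZZ_p^\times$ be the Teichm\"uller character. Let $X_+$ be the regular $D$-set. Let $X_-$ be the $D$-set with orbits of sizes $2,1,1$ if $p=5$, and of sizes $3,2,1$ if $p=7$. Both sets have $p-1$ elements. Decomposing into characters of $D$ gives
\begin{equation}\label{characters}
\ZZ_p[X_+]\oplus\ZZ_p^2\cong\ZZ_p[X_-]\oplus\chi\oplus\chi^{-1}.
\end{equation}
Let $C$ act trivially on $X_\pm$ and on $\chi$. Put $E_\pm=\Ind_\Nfr^\Sfr\ZZ[X_\pm]$, a permutation lattice of rank $(p-1)!$, and define
\begin{align*}
M&=L\oplus L^*\oplus\Pi^2\oplus E_-\oplus(\Pi\otimes E_+),\\
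M'&=P^2\oplus\ZZ^2\oplus E_+\oplus(\Pi\otimes E_-).
\end{align*}

\begin{lem}\label{local}
For every prime $\ell$, the $\ZZ_\ell\Sfr$-modules $M_\ell$ and $M'_\ell$ are isomorphic.
\end{lem}

\begin{proof}
{\bf Case $\ell\neq p$.} Here $\Pi_\ell=I_\ell\oplus\ZZ_\ell$. The first sequence in \eqref{sequences} is split by $\sum a_iu_i\mapsto\frac1p\sum_{i\neq j}a_i\,(i,j)$. Hence $(L\oplus\Pi)_\ell\cong P_\ell\oplus\ZZ_\ell$, and by duality the same holds with $L^*$ in place of $L$. Since $(\Pi\otimes E_\pm)_\ell=(E_\pm\oplus I\otimes E_\pm)_\ell$, it remains to see that $(I\otimes E_+)_\ell\cong(I\otimes E_-)_\ell$.

These modules are induced from the $\Nfr$-modules $I\otimes\ZZ_\ell[X_\pm]$. The lattice $I$ is free over $\ZZ D$, with $\ZZ$-basis $(u_i-u_0)_{i\neq0}$, and $[\Nfr:D]=p$ is a unit in $\ZZ_\ell$. So $I_\ell$ is projective over $\ZZ_\ell\Nfr$, and so are both tensor products. The character of $I$ vanishes on $\Nfr-C$, and the characters of $\ZZ[X_+]$ and $\ZZ[X_-]$ agree on $C$. The tensor products are therefore isomorphic by (c).

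In particular, $M$ and $M'$ have the same character.

{\bf Case $\ell=p$.} Write $\equiv$ for isomorphism after adding projective summands. The modules $\Pi_p$, $P_p$ and $(\Pi\otimes E_\pm)_p$ are projective, because their point stabilizers have order prime to $p$.

As an $\Nfr$-module, $\Pi_p$ is the local ring $\ZZ_p[C]$, with $D$ acting by ring automorphisms, and $I_p$ is its augmentation ideal. The group $D$ acts on $I_p/I_p^2\cong C$ through $\chi$. Lift a generator of this quotient to a $\chi$-eigenvector in $I_p$. By Nakayama's lemma it generates the ideal $I_p$. Multiplication by it gives an exact sequence of $\Nfr$-modules
\[
0\to\chi\to\Pi_p\otimes\chi\to I_p\to0,
\]
whose kernel is spanned by the sum of the elements of $C$. By Schanuel's lemma and duality, $L_p\equiv\chi$ and $L_p^*\equiv\chi^{-1}$ over $\Nfr$.

The index of $\Nfr$ is prime to $p$, and $C$ has exactly one fixed point on $\Sfr/\Nfr$. So $\ZZ_p[\Sfr/\Nfr]$ is the sum of $\ZZ_p$ and a module that is free over $C$, hence projective. It follows that every $\ZZ_p\Sfr$-lattice $T$ satisfies
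\[
\Ind_\Nfr^\Sfr(T|_\Nfr)=T\otimes\ZZ_p[\Sfr/\Nfr]\equiv T.
\]
Inducing \eqref{characters} now gives $(E_+\oplus\ZZ^2)_p\equiv(E_-\oplus L\oplus L^*)_p$. Therefore $M_p\oplus Q_1\cong M'_p\oplus Q_2$ with $Q_1,Q_2$ projective. The characters of $Q_1$ and $Q_2$ agree by the first case, so $Q_1\cong Q_2$ by (c). They can be cancelled by the Krull--Schmidt theorem.
\end{proof}

Let $Y=\bigoplus_\mu\ZZ[\Sfr/\Sfr_\mu]$, where $\mu$ runs over the partitions of $p$ and $\Sfr_\mu$ is the Young subgroup.

\begin{lem}\label{global}
The $\Sfr$-lattices $M\oplus Y$ and $M'\oplus Y$ are isomorphic.
\end{lem}

\begin{proof}
By Lemma~\ref{local} we may regard both as lattices in one rational representation. All irreducible representations of $\Sfr$ are defined over $\QQ$ and occur in $Y\otimes\QQ$. So the automorphism group of this representation is $\mathbf H=\prod_\lambda\GL_{r_\lambda}$, with one factor for each partition $\lambda$ of $p$. Let $\mathbf A$ be the ring of finite adeles of $\QQ$. Lemma~\ref{local} gives $g\in\mathbf H(\mathbf A)$ that carries $(M\oplus Y)\otimes\widehat\ZZ$ to $(M'\oplus Y)\otimes\widehat\ZZ$.

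We have $\mathbf A^\times=\QQ^\times\widehat\ZZ^\times$. After moving the second lattice by an element of $\mathbf H(\QQ)$, we may thus assume that $\det g\in\prod_\lambda\widehat\ZZ^\times$. Multiplying each summand $\widehat\ZZ[\Sfr/\Sfr_\mu]$ by a unit $a_\mu\in\widehat\ZZ^\times$ is an automorphism of $(M\oplus Y)\otimes\widehat\ZZ$. Its determinant in the factor $\lambda$ is $\prod_\mu a_\mu^{K_{\lambda\mu}}$, where the $K_{\lambda\mu}$ are the Kostka numbers. The matrix $(K_{\lambda\mu})$ is unitriangular, so these determinants take every value in $\prod_\lambda\widehat\ZZ^\times$. We may therefore assume that $\det g=1$.

By strong approximation for $\prod_\lambda\SL_{r_\lambda}$, we can write $g=hu$, where $h\in\mathbf H(\QQ)$ and $u$ stabilizes $(M\oplus Y)\otimes\widehat\ZZ$. Then $h$ carries the first lattice to the second.
\end{proof}

\begin{prop}\label{fiveseven}
The varieties $Z_5\times\AA^{410}$ and $Z_7\times\AA^{17283}$ are rational over $k$. Hence $\rho(5,5)\leq460$ and $\rho(7,7)\leq17381$.
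\end{prop}

\begin{proof}
The lattices $Q=M'\oplus Y$ and $Q'=E_-\oplus(\Pi\otimes E_+)\oplus Y$ are permutation lattices. By Lemma~\ref{global}, $L^*\oplus(\Pi^2\oplus L)\oplus Q'\cong Q$. So the second sequence in \eqref{sequences} gives an exact sequence
\[
0\to I^*\to P\oplus(\Pi^2\oplus L)\oplus Q'\to Q\to0 .
\]
By (a) and (b), the invariant field of the middle term is rational over $k(Z_p)$, and it is also rational over $k(I^*)^\Sfr$. The lattice $I^*$ is the character group of the torus $x_1\cdots x_p=1$. So $k(I^*)^\Sfr$ is freely generated by the first $p-1$ elementary symmetric functions. Hence $Z_p\times\AA^c$ is rational for
\[
c=(p-1)+\rk Q-(p^2+1).
\]

The rank of $M'$ is $2p(p-1)+2+(p-1)!+p!$, which is $186$ for $p=5$ and $5846$ for $p=7$. The rank of $Y$ is a sum of multinomial coefficients. It equals $1+5+10+20+30+60+120=246$ for $p=5$, and
\begin{multline*}
1+7+21+35+42+105+140+210+210\\
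+420+630+840+1260+2520+5040=11481
\end{multline*}
for $p=7$. This gives $c=410$ and $c=17283$. For the bounds on $\rho$, take the model $(\Mat_p\oplus\Mat_p)\times\AA^c$.
\end{proof}


\section{The rationality of \texorpdfstring{$\MdN$}{the moduli space}}\label{Rationality}

In this section we compare the affine factor of Section~\ref{Decomposition} with the bounds of Section~\ref{Models}. Throughout, $n=N+1\geq3$ and $(m,e)$ is the type of $(N,d)$, so that $m=\prod_{p\mid e}n_p$. Put
\[
t(n,d)=w(n,d)-2(n^2-1).
\]

\begin{lem}\label{monotone}
For $n,d\geq3$, the function $t(n,d)$ is strictly increasing in each variable.
\end{lem}

\begin{proof}
For $d$ this is clear from $w(n,d)=(n+d)\binom{n+d-2}{n-2}$. For $n$ it follows from
\[
w(n+1,d)-w(n,d)\geq(n+d)\binom{n+d-2}{d-1}\geq6(n+3)>4n+2.\qedhere
\]
\end{proof}

\begin{lem}\label{criterion}
Let $d\geq3$. If $\rho(n,e)\leq n^2-1+t(n,d)$, then $\MdN$ is rational. This holds in particular if $\sum_{p\mid e}\rho(n_p,e_p)\leq t(n,d)$.
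\end{lem}

\begin{proof}
By Proposition~\ref{affinefactor}, $\MdN\sim X_{n,d}/G\times\AA^{n^2-1+t(n,d)}$. By Lemma~\ref{linearmodels}, $X_{n,d}$ is an $(n,e)$-model. The first claim now follows from Lemma~\ref{exchange}, and the second from Proposition~\ref{primary}.
\end{proof}

\begin{thm}\label{main}
Let $N\geq2$ and $d\geq2$. If $m$ divides $420$, or if $m$ divides $840$ and $d\equiv3\pmod4$, then $\MdN$ is rational over $k$.
\end{thm}

\begin{proof}
By Proposition~\ref{quadratic} we may assume that $d\geq3$. The hypothesis says that every pair $(n_p,e_p)$ with $p\mid e$ occurs in the following table. The bounds are those of Propositions~\ref{small}, \ref{eight} and~\ref{fiveseven}.
\[
\begin{array}{c|ccccccc}
(n_p,e_p)&(2,2)&(4,2)&(4,4)&(8,2)&(3,3)&(5,5)&(7,7)\\ \hline
\rho\leq&8&29&32&75&18&460&17381
\end{array}
\]
In particular $e$ divides $420$. We have $n\geq e$ and $d\geq e+1$. In each case below, this gives a pair $(n_0,d_0)$ with $n\geq n_0$ and $d\geq d_0$.
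\[
\begin{array}{l|c|r|r}
\text{case}&(n_0,d_0)&t(n_0,d_0)&\sum_{p\mid e}\rho(n_p,e_p)\leq\\ \hline
e=1&(3,3)&8&0\\
e=3&(3,4)&19&18\\
e\in\{2,4\},\ 8\nmid n&(4,3)&40&32\\
e=2,\ 8\mid n&(8,3)&798&75\\
7\nmid e,\ \text{and }5\mid e\text{ or }6\mid e&(5,6)&876&553\\
7\mid e&(7,8)&19209&17934
\end{array}
\]
These cases are exhaustive, and in each row the last entry is at most $t(n_0,d_0)$. The theorem follows from Lemmas~\ref{monotone} and~\ref{criterion}.
\end{proof}

\begin{thm}\label{remaining}
Consider pairs $(N,d)$ with $N\geq2$ and $d\geq2$.
\begin{enumerate}
\item The stable birational class of $\MdN$ depends only on the type $(m,e)$.
\item If one space of a given type is stably rational, then all but finitely many spaces of that type are rational.
\item If $d\equiv1\pmod{N+1}$, then $\MdN$ is birational to the product of $Z_{N+1}$ and an affine space.
\end{enumerate}
\end{thm}

\begin{proof}
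All spaces of type $(1,1)$ are rational by Theorem~\ref{main}. So we may assume that $e>1$, and then $d\geq3$.

\textbf{(1)} The type determines the pairs $(n_p,e_p)$ for $p\mid e$. Let $Y_p=X_{n_p,e_p+1}$, which is an $(n_p,e_p)$-model by Lemma~\ref{linearmodels}. Put $Z=\prod_{p\mid e}Y_p/\PGL_{n_p}$. By Proposition~\ref{affinefactor}, Lemma~\ref{exchange} and Proposition~\ref{primary}, the space $\MdN$ is stably birational to $Z$.

\textbf{(2)} By hypothesis $Z\times\AA^c$ is rational for some $c$. Multiplying the model of Proposition~\ref{primary} by $\AA^c$ shows that
\[
\rho(n,e)\leq n^2-1+c+\sum_{p\mid e}\dim Y_p
\]
for every $(N,d)$ of the given type. By Lemma~\ref{monotone}, only finitely many pairs have $t(n,d)<c+\sum_{p\mid e}\dim Y_p$. Lemma~\ref{criterion} applies to all the others.

\textbf{(3)} Here $e=n$ and $d\geq n+1$. Therefore
\[
w(n,d)\geq(n+d)(n+d-2)\geq4n^2-1,
\]
and the affine factor in Proposition~\ref{affinefactor} has dimension at least $2n^2$. Apply Lemma~\ref{exchange} to the $(n,n)$-models $X_{n,d}$ and $\Mat_n\oplus\Mat_n$.
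\end{proof}

\begin{ex}
Let $N=7$. The space $\Mcal_d^7$ is rational over $\QQ$ when $d\not\equiv1\pmod4$. When $d\equiv1\pmod8$, it is stably rational if and only if the center of the generic division algebra of degree $8$ is stably rational.
\end{ex}

\end{document}
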